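\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cech}{c^{\mathrm{ECH}}}
\newcommand{\calg}{c^{\mathrm{alg}}}
\newcommand{\ealg}{e^{\mathrm{alg}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Asymptotics of ECH capacities by rounding]{A short proof of the sub-leading asymptotics for toric domains and Looijenga towers}
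\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wormleighton bounded the error terms in the Weyl law for the algebraic capacities of towers of Looijenga pairs, and for the ECH capacities of convex and concave toric domains. We prove all three statements by one short argument. One bound comes from rounding down the whole weight sequence at once, and the other from completing a square. No estimate on the tail of the weight sequence is needed. The argument also gives the exact $\liminf$ and $\limsup$: the error terms of a convex or concave toric domain converge unless its moment image is a scaled lattice polygon.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Wor21}. Its symplectic form is stated in \S\ref{sec:symp}. Its algebraic form, the idea of the proof, and the relation to earlier proofs are in \S\ref{sec:alg}.

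\subsection{Symplectic perspective}\label{sec:symp}

The ECH capacities $\cech_k(X)$ of Hutchings \cite{Hut11} are invariants of a symplectic $4$-manifold $X$ that are monotone under symplectic embeddings. For a Liouville domain with finite capacities, the Weyl law \cite{CHR} says that the \emph{error terms}
$$e_k(X):=\cech_k(X)-\sqrt{4\vol(X)k}$$
are $o(\sqrt k)$. Hutchings conjectured that for a generic star-shaped domain they converge to $-\frac12$ times the Ruelle invariant, and proved this formula for strictly convex and strictly concave toric domains \cite{Hut22}. Edtmair \cite{Edt} has since deduced from packing stability that $e_k=O(1)$ for compact domains in $\R^4$ with smooth boundary. Beiner \cite{Bei} proves an analogous bound for the alternative capacities of closed manifolds with $b_2^+=1$.

For $\Omega\subseteq\R^2_{\geq0}$ the \emph{toric domain} $X_\Omega$ is $\{z\in\C^2:\pi(|z_1|^2,|z_2|^2)\in\Omega\}$, and its volume is the area of $\Omega$. We take $\Omega$ to be compact and to meet the axes in $[0,a]\times\{0\}$ and $\{0\}\times[0,b]$, with $a,b>0$. It is a \emph{convex domain} if it is convex. It is a \emph{concave domain} if it is the region under the graph of a continuous convex function $[0,a]\to[0,b]$ vanishing exactly at $a$. Let $\partial^+\Omega$ be the closure of the part of $\partial\Omega$ off the axes. A segment with direction vector $\lambda v$, where $\lambda\geq0$ and $v\in\Z^2$ is primitive, has \emph{affine length} $\lambda$. We write $\ell$ for the sum of the affine lengths of the rational-sloped edges of $\partial^+\Omega$.

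\begin{ithm}[{\cite[Thms.~2 and 3]{Wor21}}]\label{thm:toric}
If $\Omega$ is a convex or concave domain, then
$$-\tfrac12(a+b+\ell)\leq\liminf_{k\to\infty}e_k(X_\Omega)\leq\limsup_{k\to\infty}e_k(X_\Omega)\leq-\tfrac12(a+b-\ell).$$
Thus $e_k(X_\Omega)=O(1)$, and $e_k(X_\Omega)\to-\frac12(a+b)$ if $\partial^+\Omega$ has no rational-sloped edge.
\end{ithm}

Our proof gives more. Let $g(\Omega)$ be the largest $q>0$ such that $q^{-1}\Omega$ is a lattice polygon, and let $g(\Omega)=0$ if there is no such $q$.

\begin{ithm}\label{thm:sharp}
If $\Omega$ is a convex or concave domain, then $\limsup e_k(X_\Omega)-\liminf e_k(X_\Omega)=g(\Omega)$, and
\begin{align*}
\liminf_{k\to\infty}e_k(X_\Omega)&=-\tfrac12(a+b+\ell)\quad\text{if $\Omega$ is convex,}\\
\limsup_{k\to\infty}e_k(X_\Omega)&=-\tfrac12(a+b-\ell)\quad\text{if $\Omega$ is concave.}
\end{align*}
\end{ithm}

An edge of a lattice polygon has affine length at least $1$, so $g(\Omega)\leq\ell$. Hence Thm.~\ref{thm:sharp} implies Thm.~\ref{thm:toric}. For convex $\Omega$ with $g(\Omega)>0$, Thm.~\ref{thm:sharp} is due to Wormleighton \cite{Wor20}. The value of the $\liminf$ for all convex $\Omega$ is due to Cristofaro-Gardiner--Magill--McDuff \cite[\S5]{CMM}. The full statement appears to be new.

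\begin{remark}
In the January 2021 version of \cite{Wor21}, the convex case of Thm.~\ref{thm:toric} is printed with $\frac12\ell$ in place of $\ell$. This is a misprint. For the unit ball it gives the interval $[-\frac54,-\frac34]$, whereas the $\liminf$ and $\limsup$ are $-\frac32$ and $-\frac12$ \cite[Ex.~1.2]{Hut22}. The form above is the one obtained from the tower theorem by the substitution in \cite[\S1.2]{Wor21}. By Thm.~\ref{thm:sharp}, the printed lower bound holds exactly when $\ell=0$, and the printed upper bound holds unless $\partial^+\Omega$ is a single rational-sloped edge.
\end{remark}

\subsection{Algebraic perspective}\label{sec:alg}

In \cite{Wor21} the convex case of Thm.~\ref{thm:toric} is a special case of a theorem on infinite towers of blowups. The definitions are recalled in \S\ref{sec:loo}.

\begin{ithm}[{\cite[Thms.~3.3 and 3.4]{Wor21}}]\label{thm:tower}
Let $(\mY,\mA)$ be a smooth or toric pseudo-polarised Looijenga tower, and put $\ealg_k:=\calg_k(\mY,\mA)-\sqrt{2\mA^2k}$. Then
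$$\tfrac12K_\mY\cdot\mA\leq\liminf_{k\to\infty}\ealg_k\leq\limsup_{k\to\infty}\ealg_k\leq\tfrac12K_\mY\cdot\mA-K_\mY^+\cdot\mA.$$
In particular $\calg_k(\mY,\mA)^2/k\to2\mA^2$.
\end{ithm}

In each of the three theorems the capacity is, up to sign, the infimum of $D\cdot A$ over integral classes $D$ whose index $I(D)=D\cdot(D-K)$ is at least a given number. This translation is standard and occupies \S\ref{sec:towers}. The difficulty is that there are infinitely many exceptional classes $E_i$, so that $K^2=-\infty$. The proof in \cite{Wor21} therefore cuts the tower at a level $n(k)$ growing with $k$. It controls the negative curves at that level by a nine-case analysis, and chooses $n(k)$ by a probabilistic lemma on summable sequences. The concave case then requires a further argument.

We do not cut the tower. Instead we observe in \S\ref{sec:asy} that in both bounds the infinite tail has the favourable sign, and so can be dropped.
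\begin{itemize}
\item For the upper bound, round down all the weights of $tA$. A rounding error $\theta\in[0,1)$ contributes $\theta(1-\theta)\geq0$ to the index. A bounded multiple of one fixed class then adjusts $D\cdot A$.
\item For the lower bound, complete the square with a fixed truncation $K_n$ of $K$. The omitted terms are $D\cdot E_i\geq0$.
\end{itemize}
Concave domains are the negative definite case of the same computation.

Several ingredients come from earlier work. Rounding multiples of the polarisation, the use of the Hodge index theorem, and the constant $g$ are from \cite{Wor20,Wor21}, as is the intersection pairing on a tower. Hutchings \cite[Lem.~3.8]{Hut22} bounded the $\limsup$ for concave domains by a different application of the Cauchy--Schwarz inequality. The closest precedent for our upper bound is \cite[Lem.~5.1.4]{CMM}. There, multiples of the weights are rounded to the nearest integer along a subsequence given by simultaneous Diophantine approximation, which bounds the $\liminf$. Rounding down and correcting by a fixed class needs no such approximation, and it reaches every large $k$.

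\section{Towers and their capacities}\label{sec:towers}

\subsection{Numerical towers}

A \emph{numerical tower} consists of a finite rank lattice $N_0$ with a symmetric bilinear form, classes $K_0\in N_0$ and $A_0\in N_0\otimes\R$, and a summable sequence of weights $w_1,w_2,\ldots\geq0$. Finite sequences are padded with zeros. Form the orthogonal sums $N_n=N_0\oplus\Z E_1\oplus\dots\oplus\Z E_n$ with $E_i^2=-1$, and put
$$N=\bigcup_nN_n,\qquad K_n=K_0+\sum_{i\leq n}E_i,\qquad A_n=A_0-\sum_{i\leq n}w_iE_i.$$
Let $K$ and $A$ be the corresponding infinite formal sums. Two formal sums can be paired whenever one has bounded and the other summable coefficients. Thus $A^2=\lim A_n^2$ and $K\cdot A=\lim K_n\cdot A_n$, and the \emph{index} $I(D):=D\cdot(D-K)$ is defined whenever $D$ has summable coefficients.

\begin{definition}
Let $N^+=\{D\in N:D\cdot A_0\geq0\text{ and }D\cdot E_i\geq0\text{ for all }i\}$, and set
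$$\nu(s):=\inf\{D\cdot A:D\in N^+,\ I(D)\geq s\},\qquad g:=\inf\{C\cdot A:C\in N,\ C\cdot A>0\}.$$
The numerical tower is \emph{hyperbolic} if $N_0$ has signature $(1,r)$ for some $r\geq0$, and $A_0^2>0$, $K_0\cdot A_0<0$ and $A^2\geq0$. It is \emph{negative} if $N_0=0$ and $A\neq0$.
\end{definition}

\subsection{Looijenga towers}\label{sec:loo}

A \emph{pseudo-polarised Looijenga tower} $(\mY,\mA)$ is a sequence of triples $(Y_n,L_n,A_n)_{n\geq0}$ as follows. Each $Y_n$ is a $\Q$-factorial rational projective surface, $L_n\in|{-K_{Y_n}}|$ is a nodal curve, and $A_n$ is a big and nef $\R$-divisor supported on $L_n$. There are maps $\pi_n\colon Y_n\to Y_{n-1}$, each the blowup of a node of $L_{n-1}$, with exceptional divisor $E_n$. The curve $L_n$ is the reduced preimage of $L_{n-1}$, and $A_n=\pi_n^*A_{n-1}-w_nE_n$ with $w_n\geq0$. The tower is \emph{smooth} if $Y_0$ is smooth. It is \emph{toric} if $(Y_0,A_0)$ and all the $\pi_n$ are toric.

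The algebraic capacities of the $n$th level are
$$\calg_k(Y_n,A_n)=\inf\{D\cdot A_n:D\text{ a nef Weil $\Z$-divisor},\ \chi(D)\geq k+1\}.$$
The numbers $\calg_k(\mY,\mA)$, $\mA^2$ and $K_\mY\cdot\mA$ are the limits of $\calg_k(Y_n,A_n)$, $A_n^2$ and $K_{Y_n}\cdot A_n$. Finally $-K_\mY^+$ is the sequence of reduced supports $S_n$ of the $A_n$, and we put $-K_\mY^+\cdot\mA=\liminf S_n\cdot A_n$.\footnote{This is the description of $K_\mY^+$ given in \cite[\S3.3]{Wor21} and used in the proof there. The formula $-K_\mY+K_{Y_0}-K_{Y_0}^+$ displayed in the same place is not equivalent to it. That formula gives $K_\mY^+\cdot\mA=0$ for the unit square, whose error terms do not converge.}

Every curve has non-negative degree against $A_n$. The components of $S_n$ cannot all have degree zero, since $A_n^2>0$. Hence
\begin{equation}\label{eq:support}
0<S_n\cdot A_n\leq-K_{Y_n}\cdot A_n.
\end{equation}

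\begin{prop}\label{prop:loo}
For each smooth or toric pseudo-polarised Looijenga tower there is a hyperbolic numerical tower with
$$\nu(2k)=\calg_k(\mY,\mA),\qquad A^2=\mA^2,\qquad K\cdot A=K_\mY\cdot\mA,\qquad g\leq-K_\mY^+\cdot\mA.$$
\end{prop}

The passages from effective to nef divisors and from singular to smooth surfaces are known \cite{CW,Wor20}. We include short proofs.

\begin{proof}
Suppose first that $\mY$ is smooth. Take $N_n=\operatorname{Pic}(Y_n)$ and $K_n=K_{Y_n}$, identifying classes with their pullbacks. By \eqref{eq:support} we have $\sum_{i\leq n}w_i=K_n\cdot A_n-K_0\cdot A_0<-K_0\cdot A_0$, so the weights are summable. The numerical tower is hyperbolic by the Hodge index theorem and \eqref{eq:support}. Since $S_n\in N$, \eqref{eq:support} also gives $g\leq S_n\cdot A_n$ for every $n$.

Riemann--Roch reads $\chi(D)=1+\frac12I(D)$, and nef classes stay nef under pullback. So $\calg_k(\mY,\mA)$ is the infimum of $D\cdot A$ over the nef classes $D\in N$ with $I(D)\geq2k$. These lie in $N^+$, whence $\calg_k(\mY,\mA)\geq\nu(2k)$.

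Conversely, let $D\in N^+\cap N_n$ have $I(D)\geq2k$. As $(K_n-D)\cdot A_0<0$ and $A_0$ is nef, $h^2(D)=h^0(K_n-D)=0$. So $h^0(D)\geq\chi(D)\geq1$, and we may take $D$ to be an effective divisor. An irreducible curve $\Gamma$ with $D\cdot\Gamma<0$ is a component of $D$, and by adjunction
$$I(D-\Gamma)=I(D)-2D\cdot\Gamma+\Gamma\cdot(\Gamma+K_n)\geq I(D)+2-2.$$
Removing such components one at a time ends at a nef divisor. It does not decrease the index or increase $D\cdot A$. Thus $\calg_k(\mY,\mA)\leq\nu(2k)$.

Now let $\mY$ be toric and singular. Its singularities are rational. The blowup of a rational surface singularity is normal and is dominated by the minimal resolution \cite[Thm.~4.1, Prop.~8.1]{Lip}. Hence each $\pi_n$ with singular centre lowers the number of exceptional curves of the minimal resolution, while the other $\pi_n$ preserve that number. After discarding finitely many levels, all centres are therefore smooth points. The minimal resolutions $\rho\colon\widetilde Y_n\to Y_n$, with the divisors $\rho^*A_n$, then form a tower of point blowups of smooth surfaces. By the projection formula $A_n^2$, $K_{Y_n}\cdot A_n$ and $S_n\cdot A_n$ are unchanged, where $S_n$ is replaced by its strict transform. So the argument above applies to the resolved tower.

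It remains to compare capacities. On a projective toric surface, nef Weil divisors have $\chi=h^0$ by Demazure vanishing \cite[Thm.~9.2.3]{CLS}. Removing the fixed part of a linear system leaves a nef divisor with the same $h^0$ and no larger degree. So $\calg_k$ is the infimum of the degrees of all Weil divisors with $h^0\geq k+1$. This is the same on $Y_n$ and $\widetilde Y_n$, because the operations $\widetilde D\mapsto\rho_*\widetilde D$ and $D\mapsto\fl{\rho^*D}$ preserve degree and do not decrease $h^0$.
\end{proof}

\subsection{Toric domains}

We recall weight sequences from \cite{CCFHR,CG}. Let $\Delta_w$ be the triangle with vertices $(0,0)$, $(w,0)$, $(0,w)$. If $\Omega$ is concave, its first weight is the largest $w$ with $\Delta_w\subseteq\Omega$. The set $\Omega\setminus\Delta_w$ has at most two pieces, whose closures are carried to concave domains by elements of $\operatorname{GL}_2(\Z)\ltimes(w\Z)^2$. Recursing on these gives the weights $(w_1,w_2,\dots)$ of $\Omega$. If $\Omega$ is convex, its first weight $w_0$ is the smallest $w$ with $\Omega\subseteq\Delta_w$. The at most two pieces of $\Delta_{w_0}\setminus\Omega$ give concave domains in the same way, and $w_1,w_2,\dots$ lists all their weights.

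We use three published facts. In them $d$ and the $m_i$ range over $\Z_{\geq0}$, with almost all $m_i$ zero.
\begin{itemize}
\item If $\Omega$ is concave, then by \cite[Thm.~1.4, Rmks.~1.5 and 1.6]{CCFHR}
\begin{equation}\label{eq:concave}
\cech_k(X_\Omega)=\cech_k\Big(\bigsqcup_{i\geq1}B(w_i)\Big)=\sup\Big\{\sum_{i\geq1}w_im_i:\sum_{i\geq1}m_i(m_i+1)\leq2k\Big\}.
\end{equation}
\item If $\Omega$ is convex, then $\cech_k(X_\Omega)=\inf_{j\geq0}\big(\cech_{k+j}(B(w_0))-\cech_j(\bigsqcup_{i\geq1}B(w_i))\big)$ by the theorem of Choi and Cristofaro-Gardiner \cite[Thm.~A.1]{CG}. Since $\cech_j(B(w))=\min\{wd:d(d+3)\geq2j\}$, this says
\begin{equation}\label{eq:convex}
\cech_k(X_\Omega)=\inf\Big\{w_0d-\sum_{i\geq1}w_im_i:d(d+3)-\sum_{i\geq1}m_i(m_i+1)\geq2k\Big\}.
\end{equation}
\item If $\Omega$ is concave, then by \cite[\S3.1 and Lem.~3.6]{Hut22}
\begin{equation}\label{eq:sums}
\sum_{i\geq1}w_i^2=2\vol(X_\Omega),\qquad\sum_{i\geq1}w_i=a+b-\ell.
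\end{equation}
The second identity is credited there to McDuff.
\end{itemize}

\begin{prop}\label{prop:toric}
A convex domain $\Omega$ gives a hyperbolic numerical tower with
$$\nu(2k)=\cech_k(X_\Omega),\qquad A^2=2\vol(X_\Omega),\qquad K\cdot A=-(a+b+\ell).$$
A concave domain $\Omega$ gives a negative numerical tower with
$$\nu(-2k)=-\cech_k(X_\Omega),\qquad A^2=-2\vol(X_\Omega),\qquad K\cdot A=a+b-\ell.$$
In both cases $g=g(\Omega)$.
\end{prop}

\begin{proof}
For concave $\Omega$ take $N_0=0$. Writing $D=-\sum m_iE_i$, the three identities are \eqref{eq:concave} and \eqref{eq:sums}.

For convex $\Omega$ take $N_0=\Z H$ with $H^2=1$, $K_0=-3H$ and $A_0=w_0H$. Writing $D=dH-\sum m_iE_i$, the first identity is \eqref{eq:convex}. The second follows from \eqref{eq:sums} by subtracting the areas of the pieces from that of $\Delta_{w_0}$. For the third, let $\ell_0$ be the affine length of $\Omega\cap\{x+y=w_0\}$. The sides of the pieces along $\partial\Delta_{w_0}$ have total affine length $3w_0-a-b-\ell_0$, and their sides along $\partial^+\Omega$ have total affine length $\ell-\ell_0$. By \eqref{eq:sums}, $\sum_{i\geq1}w_i$ is the difference $3w_0-(a+b+\ell)$.

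The numbers $C\cdot A$ with $C\in N$ form the subgroup of $\R$ generated by the weights. So $g$ is the largest $q$ such that all weights lie in $q\Z$, or $0$ if there is none. After scaling, we must show that $\Omega$ is a lattice polygon exactly when all its weights are integers. A domain is a lattice polygon if and only if its first weight is an integer and its pieces are lattice polygons. Hence lattice polygons have integer weights. Conversely, a summable sequence of positive integers is finite, and we induct on its length.
\end{proof}

\section{Sub-leading asymptotics}\label{sec:asy}

\subsection{Bounds for error terms}

Fix a hyperbolic or negative numerical tower. Throughout this section upper signs refer to the hyperbolic case and lower signs to the negative case. Put
$$\delta_k:=\nu(\pm2k)\mp\sqrt{2|A^2|k}.$$

\begin{thm}\label{thm:num}
We have
$$\tfrac12K\cdot A\leq\liminf_{k\to\infty}\delta_k\leq\limsup_{k\to\infty}\delta_k\leq\tfrac12K\cdot A+g.$$
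If $A^2\neq0$, the first and last inequalities are equalities.
\end{thm}

This contains the theorems of the introduction. In Prop.~\ref{prop:loo} we have $\delta_k=\ealg_k$, which gives Thm.~\ref{thm:tower}. In Prop.~\ref{prop:toric} we have $\delta_k=\pm e_k(X_\Omega)$, which gives Thm.~\ref{thm:sharp} and so Thm.~\ref{thm:toric}.

\subsection{Upper bound for error terms}

\begin{lemma}\label{lem:upper}
Let $\beta>\frac12K\cdot A+g$. There is $\eps>0$ such that $\nu(t^2A^2+\eps t)\leq tA^2+\beta$ for all large real $t$.
\end{lemma}

\begin{proof}
Choose $n$, $C\in N_n$ and $\eps>0$ with $0<C\cdot A\leq\beta-\frac12K\cdot A-\eps$. We may assume that $C$ involves no $E_i$ with $w_i=0$, since deleting such terms does not change $C\cdot A$. Let $\fl{tA_0}$ be the result of rounding down the coordinates of $tA_0$ in a fixed basis of $N_0$. Define
$$D:=\fl{tA_0}-\sum_{i\geq1}\fl{tw_i}E_i+jC\in N,\qquad R:=D-tA,$$
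where $j$ is the least integer for which $R\cdot A\geq\frac12K\cdot A+\eps$. By minimality $R\cdot A\leq\beta$, that is, $D\cdot A\leq tA^2+\beta$.

The rounding errors are at most $1$ and the weights are summable, so $j$ is bounded independently of $t$. Hence
$$R=R'+\sum_{i>n}\theta_iE_i,\qquad\theta_i=tw_i-\fl{tw_i}\in[0,1),$$
where $R'$ stays in a bounded subset of the finite-dimensional space $N_n\otimes\R$. The $\theta_i$ are summable because $\theta_i\leq tw_i$. Expanding $I(tA+R)$ gives
\begin{align*}
I(D)&=t^2A^2+2t\big(R\cdot A-\tfrac12K\cdot A\big)+I(R')+\sum_{i>n}\theta_i(1-\theta_i)\\
&\geq t^2A^2+2\eps t-O(1),
\end{align*}
which exceeds $t^2A^2+\eps t$ for large $t$.

Finally, $D\in N^+$ for large $t$. Indeed $D\cdot A_0$ is $tA_0^2+O(1)$ in the hyperbolic case and $0$ in the negative case. In $D\cdot E_i=\fl{tw_i}+jC\cdot E_i$ the last term is bounded, and it is nonzero only for finitely many $i$, all with $w_i>0$.
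\end{proof}

If $A^2\neq0$, take $t=\sqrt{2k/|A^2|}$, so that $t^2A^2=\pm2k$ and $tA^2=\pm\sqrt{2|A^2|k}$. If $A^2=0$, take $t=2k/\eps$. As $\nu$ is non-decreasing, either way $\delta_k\leq\beta$ for all large $k$. This proves the upper bound in Thm.~\ref{thm:num}.

\subsection{Lower bound for error terms}

\begin{lemma}\label{lem:lower}
For all $n,k\geq0$ with $2k\pm\frac14K_n^2>0$,
$$\nu(\pm2k)\geq\tfrac12K_n\cdot A\pm\sqrt{|A^2|\big(2k\pm\tfrac14K_n^2\big)}.$$
\end{lemma}

\begin{proof}
Let $D\in N^+$ have $I(D)\geq\pm2k$, and put $Z=D-\frac12K_n$. Then $D\cdot A=\frac12K_n\cdot A+Z\cdot A$, and
$$Z^2=I(D)+\sum_{i>n}D\cdot E_i+\tfrac14K_n^2\geq\pm2k+\tfrac14K_n^2.$$
In the negative case the form is negative definite. So $|Z^2|\leq2k-\frac14K_n^2$, and the Cauchy--Schwarz inequality $Z\cdot A\geq-\sqrt{|A^2||Z^2|}$ gives the claim.

In the hyperbolic case choose $m\geq n$ with $D\in N_m$. The space $N_m\otimes\R$ has signature $(1,r+m)$. Both $Z$ and $A_m$ have non-negative square and pair positively with $A_0$, so they lie in the same half of the cone $\{v:v^2\geq0\}$. The reverse Cauchy--Schwarz inequality gives
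$$Z\cdot A=Z\cdot A_m\geq\sqrt{A_m^2Z^2}\geq\sqrt{A^2\big(2k+\tfrac14K_n^2\big)},$$
as required.
\end{proof}

Letting $k\to\infty$ with $n$ fixed gives $\liminf\delta_k\geq\frac12K_n\cdot A$. Letting $n\to\infty$ then proves the lower bound in Thm.~\ref{thm:num}.

\subsection{Sharpness}

Suppose $A^2\neq0$. If $g=0$ the two bounds coincide. If $g>0$, every $D\cdot A$ with $D\in N$ lies in $g\Z$, and so $\delta_k\equiv\mp\sqrt{2|A^2|k}$ modulo $g$ for large $k$. The square root tends to infinity with increments tending to zero. The limit points of the bounded sequence $\delta_k$ therefore meet every class in $\R/g\Z$, and cannot lie in an interval of length less than $g$. So both bounds are attained, and Thm.~\ref{thm:num} is proved.\qed

\subsection{Outlook}

Since $E_i\cdot A=w_i$, we have $g=0$ whenever infinitely many weights are nonzero. For every such smooth or toric Looijenga tower, $\ealg_k$ thus converges to $\frac12K_\mY\cdot\mA$, whatever the value of $K_\mY^+\cdot\mA$.

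For toric domains, Thm.~\ref{thm:sharp} settles the questions in \cite[\S3.8]{Wor21}. Convergence is predicted there when $\partial^+\Omega$ has infinitely many rational-sloped edges, or when the $\Q$-span of their affine lengths is not one-dimensional. This is correct, as $g(\Omega)=0$ in both cases. The limit is predicted to be $-\frac12(a+b)$, and this holds only when $\ell=0$. For example, a polydisk with $a/b$ irrational has limit $-(a+b)$.

We have not addressed the rate of convergence when $g=0$. In the proof of Lem.~\ref{lem:upper} it depends on how large a class $C$ must be for $C\cdot A$ to be small and positive. This is a Diophantine question about the weights.

\end{document}
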